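\documentclass[letterpaper,11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage{framed}
\usepackage[hidelinks]{hyperref}

\declaretheorem[numberwithin=section]{theorem}
\declaretheorem[style=plain,sharenumber=theorem]{lemma}
\declaretheorem[style=plain,sharenumber=theorem]{corollary}
\declaretheorem[style=definition,sharenumber=theorem]{example}
\declaretheorem[style=remark,sharenumber=theorem]{remark}

\newcommand{\C}{\mathcal{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\DS}{\textnormal{\textsc{Dominating Set}}}

\title{A Short Proof for Dominating Set on Graphs\\ without Co-Matchings and Double-Ladders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cheng, Mock, and Rossmanith [arXiv, 2026] proved that domination by $k\geq2$ vertices has the strong \emph{Helly property} precisely on the graph classes that exclude a \emph{co-matching} and a \emph{double-ladder} as semi-induced subgraphs, and that \DS{} is fixed-parameter tractable on these classes. We give a short, self-contained proof. One greedy pass through a digraph on the witnesses finds both obstructions, already semi-induced. This replaces an application of Ramsey's theorem with $k^2$ colors and three lemmas that make the sides of an obstruction disjoint. The running time analysis needs neither VC-dimension nor the Sauer--Shelah lemma.

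The shorter proof also gives better bounds. If both obstructions have order at most $\ell$, the bound on the size of minimal domination cores drops from $k^{O(\ell k^2)}$ to $k^{O(\ell k)}$, and the parameter dependence of the running time drops from $k^{O(\ell^2k^3)}$ to $k^{O(\ell^2k^2)}$.
\end{abstract}

\section{Introduction}

Given a graph $G$ and an integer $k$, the \DS{} problem asks for at most $k$ vertices whose closed neighborhoods cover $G$. Because it is $\mathrm{W}[2]$-hard for the parameter $k$, fixed-parameter tractable (fpt) algorithms are sought on restricted classes. They are known, for example, on nowhere dense~\cite{DK}, biclique-free~\cite{PRS}, and weakly $\gamma$-closed classes~\cite{LS}.

Fabia\'nski, Pilipczuk, Siebertz, and Toru\'nczyk~\cite{FPST} handled the first two cases by one method, \emph{progressive exploration}. Their algorithm collects \emph{witnesses}, which are vertices missed by earlier candidate solutions, and requires each new candidate to dominate them. Cheng, Mock, and Rossmanith~\cite{CMR} added a step that discards every witness whose domination is implied by that of the others. The resulting \emph{Co-Matching Algorithm} is fpt as long as the \emph{irredundant} sets, from which nothing can be discarded, are small.

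The main result of~\cite{CMR} combines this algorithm with a characterization: for $k\geq2$, irredundant sets have bounded size on a class if and only if the class is co-matching-free and double-ladder-free. All three cases above satisfy this condition. Our aim is a more direct proof of this result.

\subsection{New Results}

We reprove all three statements that make up the result: the general running time of the algorithm, the characterization, and the running time on the characterized classes~\cite[Theorem~3.8, Theorem~4.1, Corollary~4.14]{CMR}. The proofs use no outside results. Below, $\ell$ is the largest order of a semi-induced co-matching or double-ladder in $G$.

\paragraph*{Contribution 1: The Characterization in One Pass}
The proof in~\cite{CMR} has two stages. First, Ramsey's theorem with $k^2$ colors yields an obstruction in an auxiliary bipartite graph, where a vertex of $G$ may occur on both sides. Then three lemmas remove these repetitions, using a partition into six parts for co-matchings and a matching argument for double-ladders. We work in $G$ itself and need only the greedy argument of Lemma~\ref{lem:main}. It shows that irredundant sets have fewer than $(k+1)^{4k\ell}$ vertices, where the earlier bound was $k^{O(\ell k^2)}$. For fixed $\ell\geq4$, the exponent is optimal up to a factor of $O(\log k)$ (Example~\ref{ex:tree}).

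\paragraph*{Contribution 2: A Shorter Running Time Analysis}
We write the Co-Matching Algorithm as one loop, in which a single enumeration does the work of its three oracles. We also count neighborhoods directly from the absence of semi-induced co-matchings. Together with Contribution~1, this saves a factor of $k$ in the exponent of the running time.

\subsection{Related Work}

\paragraph*{Domination Cores}
A \emph{$k$-domination core}~\cite{DK} is a vertex set whose domination by at most $k$ vertices forces that of the whole graph. Minimal cores are irredundant. Lokshtanov and Surianarayanan~\cite{LS} studied irredundant sets under the name \emph{$k$-threshold sets} and bounded their size by $k^{O(\gamma k^2)}$ in weakly $\gamma$-closed graphs. The characterization in~\cite{CMR} extends their bound. We know of no other proof of that characterization.

\paragraph*{Neighboring Classes}
On the smaller family of semi-ladder-free classes, a direct Ramsey-like argument gives a bound polynomial in $k$~\cite{FPST}, and there are simple branching algorithms and polynomial kernels~\cite{Gui}; see~\cite{CGSSU} for the connected variant. In the other direction, \DS{} can be $\mathrm{W}[1]$-hard if only one of the two obstructions is excluded~\cite{DMS}.

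\paragraph*{Origin of the Ingredients}
The algorithm and its invariants come from~\cite{FPST,CMR}. From~\cite{CMR} we also take the easy direction of the characterization and the idea of labeling a pair of witnesses by two positions in their candidates. Passing repeatedly to the largest label class at a vertex is the device from the textbook proof of Ramsey's theorem (cf.~\cite{ES}). The fact that minimal generating sets give co-matchings, used in Lemma~\ref{lem:traces}, is also standard; see~\cite{FPST,CHJL} and the notion of \emph{breadth} in~\cite{ADHMS}. The new ingredient is the rule that orients and labels the pairs, which makes a monochromatic set unnecessary.

\subsection{Techniques}

We write $\mu$ and $\lambda$ for the $\dom^k$-co-matching and $\dom^k$-semi-ladder indices of $G$, and $\nu^G$ for its neighborhood complexity. These are defined in Section~\ref{sec:prelim}. In particular, $\mu$ is the largest size of an irredundant set, and $\lambda\leq|G|$.

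\paragraph*{The Algorithm}
A witness is inserted only when the current set is irredundant, so at most $\mu+1$ witnesses are stored. The insertions form a semi-ladder, so there are at most $\lambda$ of them.

\begin{restatable*}{theorem}{ThmAlgo}\label{thm:algo}
The Co-Matching Algorithm decides \DS{} correctly and takes time
\[
O\bigl(\|G\|+\lambda(\mu+k)|G|+\lambda\mu k\cdot\nu^G(\mu+1)^k\bigr).
\]
\end{restatable*}

\paragraph*{The Characterization}
Each vertex of an irredundant set has a $k$-tuple that dominates exactly the other vertices of the set. For two such vertices, we read both tuples from the left and stop at the first position $q$ by which each vertex has been dominated by the other's tuple. We direct the pair away from a vertex that had to wait until position $q$. Along a sequence in which all pairs point forward and stop at $q$, the $q$-th entry of each tuple dominates all earlier vertices, and the entries before it dominate none of them. Hence \emph{any} of those entries that dominates the later vertices can serve in the second half of a double-ladder, and its position may vary from tuple to tuple. This leaves $2k$ classes in place of $k^2$ colors.

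\begin{restatable*}{theorem}{ThmChar}\label{thm:char}
Let $k\geq2$, and let $\ell$ be the larger of the co-matching index and the double-ladder index of a graph $G$. Then
\[
\ell\leq\mu<(k+1)^{4k\ell}.
\]
In particular, a class $\C$ has bounded $\dom^k$-co-matching index if and only if it is co-matching-free and double-ladder-free.
\end{restatable*}

The two theorems and a polynomial bound on $\nu^G$ give the final running time.

\begin{restatable*}{corollary}{CorTime}\label{cor:time}
Let $k\geq2$ and $\ell\geq1$. If the co-matching and double-ladder indices of $G$ are at most $\ell$, then the Co-Matching Algorithm takes time
\[
k^{O(\ell k)}|G|^2+k^{O(\ell^2k^2)}|G|.
\]
\end{restatable*}

For $k=1$, the problem is solved in linear time by inspecting the degrees.

\subsection{Organization of the Paper}

Section~\ref{sec:prelim} fixes the terminology, and Section~\ref{sec:algo} analyzes the algorithm. Section~\ref{sec:classes} proves the characterization and derives the running time. Section~\ref{sec:conclusion} lists two open questions.

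\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple, and are given by adjacency lists. We put $|G|=|V(G)|$, $\|G\|=|V(G)|+|E(G)|$, and $[n]=\{1,\dots,n\}$. In algorithmic statements we assume $1\leq k\leq|G|$. A vertex $x$ \emph{dominates} the members of its closed neighborhood $N[x]$, and a tuple dominates every vertex that one of its entries dominates. The \emph{trace} of $x$ on a set $S$ is $N[x]\cap S$. The \emph{neighborhood complexity} $\nu^G(m)$ is the largest number of distinct traces on a set of at most $m$ vertices.

\paragraph*{Agreement Graph}
The bipartite graph $\dom^k(G)$ joins each \emph{candidate} $\bar c\in V(G)^k$ to the \emph{witnesses} $w\in V(G)$ that it dominates. We need only two of its parameters.

A vertex $w\in W$ is \emph{redundant} in $W$ if every candidate dominating $W-w$ also dominates $w$. A set without redundant vertices is \emph{irredundant}. Thus $W$ is irredundant if and only if for each $w\in W$ some candidate dominates $W-w$ but not $w$, that is, if and only if $W$ is the witness side of a co-matching in $\dom^k(G)$. The \emph{$\dom^k$-co-matching index} $\mu$ is the largest size of such a set.

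A \emph{semi-ladder} in $\dom^k(G)$ is a sequence $(\bar c_1,w_1),\dots,(\bar c_r,w_r)$ in which each $\bar c_i$ dominates $w_1,\dots,w_{i-1}$ but not $w_i$. The \emph{$\dom^k$-semi-ladder index} $\lambda$ is the largest possible $r$. The $w_i$ are distinct, so $\lambda\leq|G|$.

\paragraph*{Obstructions}
Let $B=\{b_1,\dots,b_n\}$ be an ordered set of $n$ vertices of $G$. It \emph{supports}
\begin{itemize}
\item a \emph{co-matching} of order $n$ if, for every $i\in[n]$, the set $B-b_i$ is the trace on $B$ of a vertex outside $B$;
\item a \emph{double-ladder} of order $n$ if, for every $i\in[n]$, both $\{b_1,\dots,b_{i-1}\}$ and $\{b_{i+1},\dots,b_n\}$ are traces on $B$ of vertices outside $B$.
\end{itemize}
Choosing one vertex for each distinct required trace gives exactly the semi-induced subgraphs of~\cite{CMR}, on $2n$ and $3n-1$ vertices respectively. The \emph{co-matching index} and the \emph{double-ladder index} of $G$ are the largest orders that occur, or $0$ if none does. A class is \emph{co-matching-free} or \emph{double-ladder-free} if the respective index is bounded on it.

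\section{The Co-Matching Algorithm as One Loop}\label{sec:algo}

The following loop performs the same sequence of steps as the algorithm of~\cite{CMR}.

\begin{framed}
\noindent\textbf{Co-Matching Algorithm.}
Start with $W=\emptyset$. In each iteration, apply the first rule that fits.
\begin{enumerate}
\item If $W$ has a redundant vertex, delete one such vertex.
\item If no candidate dominates $W$, return \textsc{no}.
\item Take a candidate $\bar c$ that dominates $W$. If it dominates $G$, return it. Otherwise, insert into $W$ a vertex that $\bar c$ does not dominate.
\end{enumerate}
\end{framed}

\ThmAlgo

\begin{proof}
Any answer returned is correct, since $W\subseteq V(G)$. Insertions happen only when $W$ is irredundant, so $|W|\leq\mu+1$ at all times. A deletion does not change which candidates dominate $W$. Hence the candidate in Rule~3 dominates every vertex inserted so far, and the inserted vertices form a semi-ladder with their candidates. There are thus at most $\lambda$ insertions, at most $\lambda$ deletions, and at most $2\lambda+1$ iterations.

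To perform an iteration, write down the traces of all vertices on $W$ as bit vectors, radix sort them, and keep one vertex per trace. This takes time $O((\mu+1)|G|)$. For each of the at most $\nu^G(\mu+1)^k$ tuples of $k$ kept vertices, compute in time $O(k(\mu+1))$ the subset of $W$ that it leaves undominated. A vertex $w\in W$ is redundant if and only if $\{w\}$ never appears, and a candidate dominating $W$ exists if and only if $\emptyset$ appears. Testing that candidate against $G$ takes time $O(k|G|)$.

If $G$ is not complete, then $\lambda,\mu\geq1$ and the bound follows. If $G$ is complete, the first iteration returns in time $O(k|G|)=O(\|G\|)$.
\end{proof}

\section{Graph Classes with Small Irredundant Sets}\label{sec:classes}

\subsection{Proof of the Characterization}

\ThmChar

The upper bound is the content of the following lemma.

\begin{lemma}\label{lem:main}
Let $k\geq1$. If the co-matching and double-ladder indices of $G$ are at most $\ell$, then every irredundant set $W$ satisfies $|W|<(k+1)^{4k\ell}$.
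\end{lemma}

\begin{proof}
For each $w\in W$, fix a candidate $\bar x(w)=(x_1(w),\dots,x_k(w))$ that dominates $W-w$ but not $w$. For distinct $u,v\in W$ and $1\leq p\leq q\leq k$, draw an arc $v\to u$ with label $(p,q)$ if
\begin{itemize}
\item[(A)] $q$ is the first position at which $\bar x(u)$ dominates $v$,
\item[(B)] $p$ is the last position in $[q]$ at which $\bar x(v)$ dominates $u$, and
\item[(C)] neither of $u,v$ is an entry of the other's candidate.
\end{itemize}
Every pair satisfying (C) gets an arc in at least one direction. Indeed, name its vertices so that the first position at which $\bar x(v)$ dominates $u$ is at most the first position $q$ at which $\bar x(u)$ dominates $v$. Then the position $p$ in (B) exists.

\medskip\noindent\textbf{(A greedy sequence.)}
Let $P\subseteq W$ have $n\geq1$ vertices. At most $kn$ pairs in $P$ violate (C), so some $v\in P$ has at least $(n-1)/2-k$ out-neighbors in $P$. Give $v$ a label that is most frequent on its arcs into $P$ (any label if there are no such arcs), and let $P'\subseteq P-v$ consist of the heads of the arcs with that label. There are $k(k+1)/2$ labels, so
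\[
|P|+1\;\leq\;k(k+1)|P'|+2(k+1)\;\leq\;(k+1)^2\,(|P'|+1).
\]
Start with $P=W$ and replace $P$ by $P'$ until it is empty. The chosen vertices $v_1,\dots,v_t$ satisfy $|W|+1\leq(k+1)^{2t}$, and for all $i<j$ there is an arc $v_i\to v_j$ that carries the label $(p_i,q_i)$ of $v_i$. It remains to show that $t\leq2k\ell$.

\medskip\noindent\textbf{(The sequence splits into $2k$ obstructions.)}
Partition the $v_i$ into at most $2k$ classes, according to the value of $q_i$ and to whether $p_i=q_i$. Let $B$ be a class, ordered as in the sequence, and let $q$ be its common value of $q_i$. Consider any $v_i\in B$. No entry of $\bar x(v_i)$ dominates $v_i$. By this and (C), all entries of $\bar x(v_i)$ lie outside $B$.
\begin{itemize}
\item Suppose $p_i=q$ throughout $B$. Then $x_q(v_i)$ dominates the earlier members of $B$ by (A) and the later ones by (B). So $B$ supports a co-matching.
\item Suppose $p_i<q$ throughout $B$. Then $x_q(v_i)$ dominates the earlier members of $B$ by (A) and no later one by (B). Likewise, $x_{p_i}(v_i)$ dominates the later members by (B) and no earlier one by (A). So $B$ supports a double-ladder.
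\end{itemize}
In both cases $|B|\leq\ell$, and hence $t\leq2k\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
Lemma~\ref{lem:main} gives the upper bound. If $B$ supports a co-matching or a double-ladder, then each set $B-b_i$ is a union of at most two traces on $B$. Repeating a vertex to fill $k\geq2$ positions shows that $B$ is irredundant. Hence $\ell\leq\mu$.
\end{proof}

\subsection{Neighborhood Complexity and Running Time}

\begin{lemma}\label{lem:traces}
If $G$ has co-matching index at most $\ell$, then $\nu^G(m)\leq m+(m+1)^\ell$.
\end{lemma}

\begin{proof}
Let $|S|\leq m$. The vertices in $S$ contribute at most $m$ traces on $S$. Let $\T$ be the set of traces of the other vertices. For $T\in\T$, choose an inclusion-minimal $B\subseteq T$ such that every member of $\T$ containing $B$ also contains $T$. Then $T$ is the least member of $\T$ containing $B$, so $B$ determines $T$.

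By minimality, for each $b\in B$ some member of $\T$ contains $B-b$ but not all of $T$, and therefore not $b$. So $B$ supports a co-matching and $|B|\leq\ell$. There are at most $(m+1)^\ell$ such subsets of $S$.
\end{proof}

\CorTime

\begin{proof}
Lemma~\ref{lem:main} gives $\mu+1\leq k^{O(\ell k)}$, and Lemma~\ref{lem:traces} then gives $\nu^G(\mu+1)^k\leq k^{O(\ell^2k^2)}$. Substitute these bounds, $\lambda\leq|G|$, and $\|G\|\leq|G|^2$ into Theorem~\ref{thm:algo}.
\end{proof}

\subsection{Two Remarks on the Bounds}

The proof of the main result is now complete, and it does not depend on what follows.

\begin{remark}
Weakly $\gamma$-closed graphs have co-matching and double-ladder indices below $3\gamma$~\cite[Lemmas~4.16 and~4.17]{CMR}. By Lemma~\ref{lem:main}, their minimal $k$-domination cores therefore have fewer than $(k+1)^{12\gamma k}$ vertices. By Corollary~\ref{cor:time}, \DS{} on these graphs takes time $k^{O(\gamma^2k^2)}|G|^2$. The parameter dependence in~\cite{LS,CMR} is $k^{O(\gamma^2k^3)}$.
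\end{remark}

The usual binary-tree coloring without monochromatic triangles (see~\cite{FPS}) has an analogue here. It shows that the bound on $\mu$ must be exponential in $k$.

\begin{example}\label{ex:tree}
Take the complete binary tree with $2^k$ leaves and join each node to all of its proper ancestors. For a leaf $w$, the siblings of the $k$ non-root nodes on the path from the root to $w$ dominate every leaf except $w$. Hence $\mu\geq2^k$.

Both indices of this graph are at most $4$. Suppose that five nodes support an obstruction. Three of them, $b_h,b_i,b_j$ with $h<i<j$, form a chain or an antichain in the tree. In either obstruction, both $\{b_h,b_i\}$ and $\{b_i,b_j\}$ are traces on this triple. For a chain this is impossible, since traces on a chain are closed under taking ancestors and hence nested. For an antichain, the vertices realizing the two traces are ancestors of both nodes in their trace. Both are then ancestors of $b_i$, so the higher one dominates the whole triple, a contradiction.
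\end{example}

\section{Conclusion}\label{sec:conclusion}

Once pairs of witnesses are oriented by the position of their first dominator, a single greedy sequence splits into at most $2k$ semi-induced co-matchings and double-ladders. This proves the characterization of Cheng, Mock, and Rossmanith and improves the analysis of their algorithm.

Two questions remain for fixed $\ell\geq4$. The largest possible size of an irredundant set lies between $2^k$ and $2^{O(k\log k)}$. The results of~\cite{FPS} on colorings of bounded VC-dimension suggest that it is $2^{O(k)}$; does this have a comparably short proof? And can \DS{} be solved on these classes in time $k^{O(k)}|G|^{O(1)}$, as it can on semi-ladder-free classes~\cite{Gui}?

\begin{thebibliography}{99}

\bibitem{ADHMS}
M.~Aschenbrenner, A.~Dolich, D.~Haskell, D.~Macpherson, and S.~Starchenko.
Vapnik--Chervonenkis density in some theories without the independence property,~I.
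\emph{Trans. Amer. Math. Soc.} 368, 2016. arXiv:1109.5438.

\bibitem{CGSSU}
S.~Chatterjee, S.~Gupta, S.~Saurabh, S.~Seetharaman, and A.~Upasana.
Connected Dominating Set on semi-ladder-free graphs.
arXiv:2609.39666, 2026.

\bibitem{CMR}
C.~Cheng, D.~Mock, and P.~Rossmanith.
On the impact of stability and the Helly property on the Dominating Set problem.
arXiv:2607.17931, 2026.

\bibitem{CHJL}
M.~Cho, A.~F. Holmsen, A.~Jung, and H.~Liu.
Strong invariants and Tverberg numbers in convexity spaces.
arXiv:2607.29403, 2026.

\bibitem{DK}
A.~Dawar and S.~Kreutzer.
Domination problems in nowhere-dense classes of graphs.
In \emph{FSTTCS 2009}.

\bibitem{DMS}
J.~Dreier, N.~M\"ahlmann, and S.~Siebertz.
The parameterized complexity of Independent Set and more when excluding a half-graph, co-matching, or matching.
arXiv:2602.07606, 2026.

\bibitem{ES}
P.~Erd\H{o}s and G.~Szekeres.
A combinatorial problem in geometry.
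\emph{Compositio Math.} 2:463--470, 1935.

\bibitem{FPST}
G.~Fabia\'nski, M.~Pilipczuk, S.~Siebertz, and S.~Toru\'nczyk.
Progressive algorithms for domination and independence.
In \emph{STACS 2019}. arXiv:1811.06799.

\bibitem{FPS}
J.~Fox, J.~Pach, and A.~Suk.
Bounded VC-dimension implies the Schur--Erd\H{o}s conjecture.
arXiv:1912.02342, 2019.

\bibitem{Gui}
S.~Guillemot.
Parameterized covering in semi-ladder-free hypergraphs.
\emph{ACM Trans. Comput. Theory}, 2025. arXiv:2311.00466.

\bibitem{LS}
D.~Lokshtanov and V.~Surianarayanan.
Dominating Set in weakly closed graphs is fixed parameter tractable.
In \emph{FSTTCS 2021}, LIPIcs 213, 29:1--29:17.

\bibitem{PRS}
G.~Philip, V.~Raman, and S.~Sikdar.
Polynomial kernels for Dominating Set in graphs of bounded degeneracy and beyond.
\emph{ACM Trans. Algorithms} 9(1), 2012.

\end{thebibliography}

\end{document}
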